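\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\Cbb{\mathbb{C}}
\def\Pbb{\mathbb{P}}
\def\Qbb{\mathbb{Q}}
\def\Ocal{\mathcal{O}}
\def\Rcal{\mathcal{R}}
\def\Scal{\mathcal{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Iterated centralizers: a short proof]{A short proof that a general
endomorphism of $\mathbb{P}^k$ has trivial iterated centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

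\begin{document}

\begin{abstract}
Let $k,d\geq2$. Zhang proved that, for all $f$ in a dense Zariski open set
of degree-$d$ endomorphisms of $\Pbb^k$ defined over $\Qbb$, the only
dominant rational maps commuting with some iterate of $f$ are the iterates
of $f$. We give a short, self-contained proof. Its core consists of one
transposition in the monodromy group of $f^2$, a count of right
compositional factors, and one inequality between divisors. It uses neither
the monodromy of higher iterates nor the sparsity of postcritically finite
maps.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
All varieties are complex, and $k,d\geq2$ are fixed integers. The
endomorphisms of $\Pbb^k$ of algebraic degree $d$ form a Zariski open subset
$\End_d^k$ of a projective space of coefficients. Each of them has
topological degree
\[
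 N:=d^k.
\]
For $f\in\End_d^k$, put $\langle f\rangle:=\{f^s\mid s\geq0\}$. The
\emph{iterated centralizer} $C_{\mathrm{rat}}(f^\infty)$ is the set of
dominant rational maps $h:\Pbb^k\dashrightarrow\Pbb^k$ such that
$h\circ f^m=f^m\circ h$ for some $m\geq1$. It always contains
$\langle f\rangle$.

The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{Zhang}.

\begin{mainthm}[Zhang]\label{thm:main}
The equality
\[
 C_{\mathrm{rat}}(f^\infty)=\langle f\rangle
\]
holds for all complex points $f$ of a dense Zariski open subset
$U_{d,k}\subset\End_d^k$ defined over $\Qbb$.
\end{mainthm}

We derive it from an explicit criterion. Write $R_f$ for the critical set of
$f$ and $B_f:=f(R_f)$ for its set of critical values.

\begin{defi}[\emph{Admissible endomorphism}]\label{def:admissible}
We call $f\in\End_d^k$ \emph{admissible} if:
\begin{enumerate}
\item[\textup{(A1)}] $R_f$ is irreducible, and $\#f^{-2}(f^2(x))=N^2-1$ for
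some $x\in R_f$;
\item[\textup{(A2)}] for some $n\geq1$, every point of $\Pbb^k$ has more
than $d^{n(k-1)}$ distinct preimages under $f^n$;
\item[\textup{(A3)}] the identity is the only element of
$\PGL_{k+1}(\Cbb)$ that preserves both $R_f$ and $B_f$.
\end{enumerate}
\end{defi}

\begin{mainthm}\label{thm:criterion}
If $f\in\End_d^k$ is admissible, then
$C_{\mathrm{rat}}(f^\infty)=\langle f\rangle$.
\end{mainthm}

Proposition~\ref{prop:open} shows that a general endomorphism is admissible.
Its proof and that of Theorem~\ref{thm:criterion} use only textbook
algebraic geometry.

\subsection{Further context and related work}
Commuting rational functions were studied by Fatou, Julia and
Ritt~\cite{Ritt}, and commuting endomorphisms of $\Pbb^k$ by
Dinh--Sibony~\cite{DS02} and Kaufmann~\cite{Kaufmann}. In dimension one, Ye
described the maps sharing the measure of maximal entropy of a very general
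rational map~\cite{Ye}, and the analogue of Theorem~\ref{thm:main} comes from
work of Pakovich~\cite{PakIterates,PakPeriodic}. Theorem~\ref{thm:main} has
been applied to dynamical Manin--Mumford problems by
Gauthier--Taflin~\cite{GT}.

The only earlier proof of Theorem~\ref{thm:main} that we know is Zhang's. It
determines the monodromy orbits of pairs of points in a fiber of $f^m$ for
every $m$, deduces all decompositions of $f^m$, and then classifies the
semiconjugacies to $f^m$. For this, the hypersurfaces $f^i(R_f)$ must be
pairwise distinct. These are infinitely many conditions, and they hold on a
Zariski open set by the deep theorem of Gauthier--Taflin--Vigny on
postcritically finite maps~\cite{GTV}. The proof also uses the integrality
theorem of Olechnowicz--Weinreich~\cite{OW} and, through
\cite[Proposition~7.5]{ZhangMeasure}, results of Guralnick--Lawther on
generic stabilizers~\cite{GL}. None of these steps or results is needed
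here. On the other hand, \cite{Zhang} contains further theorems, on
semiconjugacies, polynomial maps and periodic correspondences, which we do
not reprove. We also make no claim that our open set coincides with the one
constructed there.

Several of our ingredients have predecessors. Detecting right factors by
monodromy is classical, and it is the method of~\cite{Zhang} as well; our
Lemma~\ref{lem:fold}(2) corresponds to \cite[Lemma~3.4]{Zhang}.
Proposition~\ref{prop:primitive} is a version for hypersurfaces of
Pakovich's orbifold inequality for primitive semiconjugacies
\cite[Proposition~3.2 and Theorem~6.1]{PakSemi}. Reducing symmetries of
iterates to symmetries of the critical points and values appears, for
quadratic maps of $\Pbb^1$, in \cite[Section~3]{PakPeriodic}. The sources of
the genericity arguments are given in Section~\ref{sec:generic}. The step
that shortens the proof is the count of right factors described next, which
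replaces every iterate $f^m$ by $f^2$.

\subsection{Outline of the proof of Theorem~\ref{thm:criterion}}
Let $h$ commute with $f^m$, where we may take $m\geq2$. Condition (A2) forces
$h$ to be a morphism. For an endomorphism $g$, let $\nu(g)$ be the largest
$s$ such that $g=g'\circ f^s$ for some endomorphism $g'$. After cancelling
right factors, we may assume that $\nu(h)=0$.

Condition (A1) puts a transposition in the monodromy group of $f^2$. As a
result, an endomorphism $g$ with $\nu(g)=0$ is injective on the general fiber
of $f^2$. This gives, for every endomorphism $g$,
\[
 \nu(f\circ g)\leq\nu(g)+1.
\]
Since $\nu(f^m\circ h)=\nu(h\circ f^m)=m$, each of the $m$ steps from $h$ to
$f^m\circ h$ must raise $\nu$ by exactly one. Thus $f$ can be moved across
$h$ one factor at a time:
\[
 f\circ h=h_1\circ f,\qquad f\circ h_1=h_2\circ f.
\]
In the relation $f^2\circ h=h_2\circ f^2$, the map $h$ is injective on
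general fibers of $f^2$. A comparison of ramification divisors then shows
that $h$ is linear, unless the branch locus of $f^2$ has degree at most
$2(k+1)$. By (A1), this degree is at least $4(k+1)$. So $h$, $h_1$ and $h_2$
are linear, $h_1$ preserves $R_f$ and $B_f$, and (A3) finishes the proof.

\subsection*{Organization}
In Section~\ref{sec:generic} we prove that admissibility is generic.
Section~\ref{sec:monodromy} treats the monodromy of $f^2$, and
Section~\ref{sec:primitive} contains the comparison of ramification divisors.
The two theorems are proved in Section~\ref{sec:proof}.

\subsection*{Convention}
From now on, juxtaposition denotes composition. Endomorphisms are
nonconstant, and the degree of a map is its algebraic degree. ``General''
means outside a proper Zariski closed subset.

\section{Generic ramification and admissible endomorphisms}
\label{sec:generic}

Let $g$ be an endomorphism of $\Pbb^k$ of degree $e$. Its ramification
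divisor $\Rcal_g$ is cut out by the Jacobian determinant of a homogeneous
lift, so it has degree $(k+1)(e-1)$. Its support is $R_g$. We regard
$B_g=g(R_g)$ as a reduced divisor. Three standard facts will be used.

\begin{enumerate}
\item[\textup{(F1)}] The map $g$ is finite and surjective. Local degrees
multiply under composition, add up to $e^k$ on each fiber, and exceed one
exactly on $R_g$.
\item[\textup{(F2)}] Near a general point of an irreducible hypersurface $D$,
there are analytic coordinates in which $D=\{x_k=0\}$ and
$g(x)=(x_1,\ldots,x_{k-1},x_k^r)$. The multiplicity of $D$ is $r$ in the
pullback of $g(D)$, and $r-1$ in $\Rcal_g$.
\item[\textup{(F3)}] For all $n,t\geq1$, the set
$\{(f,y)\in\End_d^k\times\Pbb^k\mid\#f^{-n}(y)\geq t\}$ is Zariski open.
\end{enumerate}

For (F3), note that $(f,x)\mapsto(f,f^n(x))$ is a finite surjective self-map
of a smooth variety, hence flat. Its $t$-fold fiber product is then flat over
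the target, so the open set of $t$-tuples of distinct points has open image.

For $f\in\End_d^k$ with homogeneous lift $F=(F_0,\ldots,F_k)$, let $DF$ be
the Jacobian matrix of $F$. Consider
\[
 \Scal:=\{(f,x,v)\in\End_d^k\times\Pbb^k\times\Pbb^k\mid DF(x)\,v=0\}.
\]
For fixed $(x,v)$, the equations $\partial_vF_i(x)=0$ are $k+1$ independent
linear conditions on $F$. Hence $\Scal$ is open in a projective bundle over
$\Pbb^k\times\Pbb^k$. It is therefore smooth and irreducible, of dimension
$\dim\End_d^k+k-1$. Its fiber $S_f$ over $f$ projects onto $R_f$; in
particular, $\Scal\to\End_d^k$ is surjective.

\begin{lem}\label{lem:critical}
For general $f\in\End_d^k$, the hypersurface $R_f$ is irreducible and its
stabilizer in $\PGL_{k+1}(\Cbb)$ is finite.
\end{lem}

\begin{proof}
By generic smoothness, $S_f$ is smooth of dimension $k-1\geq1$ for general
$f$. It is then a complete intersection of $k+1$ ample divisors of bidegree
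$(d-1,1)$ in $\Pbb^k\times\Pbb^k$. Such a complete intersection is connected,
by the Koszul complex and Kodaira vanishing. So $S_f$ is irreducible, and so
is $R_f$. The fibers of $S_f\to R_f$ are linear spaces and the dimensions
agree, so this map is birational. By adjunction,
\[
 K_{S_f}=\Ocal\bigl((k+1)(d-2),\,0\bigr)\big|_{S_f},
\]
which has a nonzero section. A smooth projective variety with a nonzero
canonical form is not uniruled \cite[Corollary~IV.1.11]{Kollar}. Hence $R_f$
is not uniruled.

If the stabilizer of $R_f$ were infinite, it would contain a subgroup
isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. The orbits of this subgroup
are points or rational curves, so it would fix $R_f$ pointwise. The fixed
locus of a nontrivial projective transformation is a finite union of proper
linear subspaces. Thus $R_f$ would be a hyperplane, which is uniruled.
\end{proof}

\begin{rem}
Generic irreducibility of $R_f$ is known \cite{IRS,OW}. Determinantal
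resolutions were used by Ingram--Ramadas--Silverman, following a suggestion
of Starr, to show that $R_f$ is generically of general type when $d\geq3$
\cite[Theorem~14]{IRS}.
\end{rem}

In the next two lemmas we replace a map $f$ by $Lf$, with
$L\in\PGL_{k+1}(\Cbb)$, a device also used in \cite[Lemma~2.6]{Zhang}. We
have $R_{Lf}=R_f$ and $B_{Lf}=L(B_f)$. Recall that $\PGL_{k+1}(\Cbb)$ acts
transitively on ordered pairs of distinct points.

\begin{lem}\label{lem:A1}
A general $f\in\End_d^k$ satisfies \textup{(A1)}.
\end{lem}

\begin{proof}
By (F3), the condition $\#f^{-2}(f^2(x))\geq N^2-1$ defines an open subset of
$\Scal$. On this subset equality holds, because $x$ is critical. If the
subset is nonempty, then it is dense in $\Scal$, and its image contains a
dense open subset of $\End_d^k$. In view of Lemma~\ref{lem:critical}, it
therefore suffices to find one such pair $(f,x)$ with $x\in R_f$.

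Define $q=(q_1,\ldots,q_k):\Cbb^k\to\Cbb^k$ by
\[
 q_i=\prod_{j=0}^{d-1}(x_i-j)\quad(i<k),\qquad
 q_k=(x_k-x_1-\cdots-x_{k-1})\prod_{j=0}^{d-2}(x_k+j).
\]
The parts of degree $d$ have no common zero except the origin. So $q$ extends
to an element of $\End_d^k$ that maps the hyperplane at infinity to itself.
For each $(x_1,\ldots,x_{k-1})\in\{0,\ldots,d-1\}^{k-1}$, the equation
$q_k=0$ has $d$ distinct roots $x_k$, except for $(0,\ldots,0)$, where it has
$d-1$. Thus $\#q^{-1}(0)=N-1$. Moreover, $0$ is a critical fixed point of
$q$.

Choose $w\notin B_q$ and write $q^{-1}(w)=\{z_1,\ldots,z_N\}$. The
transformations $L$ with $L(0)=z_1$ form an irreducible variety. On it, each
condition $L^{-1}(z_i)\notin B_q$, $i\geq2$, defines a nonempty open subset.
Take $L$ satisfying all of them, and put $f:=Lq$. Then $0\in R_f$,
$f^2(0)=L(w)$ and $f^{-1}(L(w))=\{z_1,\ldots,z_N\}$. Under $f$, the point
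$z_1$ has $N-1$ preimages and every other $z_i$ has $N$. The total is
$N^2-1$.
\end{proof}

\begin{lem}\label{lem:A3}
A general $f\in\End_d^k$ satisfies \textup{(A3)}.
\end{lem}

\begin{proof}
The locus where (A3) holds is constructible by Chevalley's theorem, so it is
enough to show that it is dense. Let $f$ be as in Lemma~\ref{lem:critical},
and let $\alpha\ne\id$ be one of the finitely many transformations preserving
$R_f$. The set of $L$ such that $\alpha$ preserves $L(B_f)$ is closed. It is
proper: take $z$ with $\alpha(z)\ne z$, and choose $L$ with $z\in L(B_f)$ and
$\alpha(z)\notin L(B_f)$. Hence $Lf$ satisfies (A3) for general $L$, and $f$
lies in the closure of the locus in question.
\end{proof}

The following lemma is in substance due to Dinh--Sibony
\cite[Lemma~1.69]{DSbook}, as is the use of Ueda's symmetric products in its
proof.

\begin{lem}\label{lem:A2}
A general $f\in\End_d^k$ satisfies \textup{(A2)}.
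\end{lem}

\begin{proof}
For fixed $n$, the condition is open by (F3) and the properness of $\Pbb^k$.
So one example suffices. The critical points of $\varphi(z)=1+z^{-d}$ are $0$
and $\infty$. Neither is periodic, since $0\mapsto\infty\mapsto1$ and
$\varphi([1,2])\subset[1,2]$. An orbit thus visits each of them at most once,
and all local degrees of $\varphi^n$ are at most $d^2$. So every point has at
least $d^{n-2}$ preimages under $\varphi^n$.

The map $\varphi\times\cdots\times\varphi$ descends to an element
$f\in\End_d^k$ on the symmetric product $(\Pbb^1)^k/S_k\simeq\Pbb^k$. Every
point has at least $d^{k(n-2)}/k!$ preimages under $f^n$. This exceeds
$d^{n(k-1)}$ as soon as $d^n>k!\,d^{2k}$.
\end{proof}

\begin{prop}\label{prop:open}
There is a dense Zariski open subset $U_{d,k}\subset\End_d^k$, defined over
$\Qbb$, all of whose complex points are admissible.
\end{prop}

\begin{proof}
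By Lemmas~\ref{lem:A1}, \ref{lem:A3} and~\ref{lem:A2}, the Zariski closure of
the set of nonadmissible maps is a proper subset of $\End_d^k$. Admissibility
is preserved by the action of $\Aut(\Cbb/\Qbb)$ on coefficients, so this
closure is defined over $\Qbb$. Let $U_{d,k}$ be its complement.
\end{proof}

\section{Monodromy of the second iterate}\label{sec:monodromy}

In this section, $f\in\End_d^k$ satisfies (A1). A \emph{meridian} of an
irreducible hypersurface is the boundary of a small disk transverse to it at
a general point, joined to a base point by a path when needed.

\begin{lem}\label{lem:fold}
The map $f$ has the following properties.
\begin{enumerate}
\item One has $\deg B_{f^2}\geq4(k+1)$.
\item The variety
$X:=\{(x,x')\mid x\ne x',\ f(x)=f(x')\notin B_f\}$ is smooth and connected.
\item A meridian of $f^2(R_f)$ acts on a fiber of $f^2$ as a transposition
$(a\ b)$ with $f(a)=f(b)$.
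\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be a general point of $R_f$. By (A1) and (F3), the fiber of $f^2$
through $x$ has $N^2-1$ points. By (F1), $x$ is the only critical point of
$f^2$ in this fiber, and $f^2$ has local degree two at $x$. It follows that
$x$ is the only point of $R_f$ in this fiber, that $f$ has local degree two
at $x$, and that $f$ is locally invertible at $f(x)$. By (F2), the divisor
$\Rcal_f$ is reduced, and both $f$ and $f^2$ have the local form
$(x_1,\ldots,x_{k-1},x_k^2)$ at $x$.

(1) The restriction of $f^2$ to $R_f$ is birational onto its image. The
projection formula gives
\[
 \deg B_{f^2}\geq\deg f^2(R_f)=d^{2(k-1)}(k+1)(d-1)\geq4(k+1).
\]

(2) A meridian of $B_f$ acts on a fiber of $f$ as a transposition. Since
$\Pbb^k$ is simply connected, meridians generate
$\pi_1(\Pbb^k\setminus B_f)$. The monodromy group of $f$ is transitive,
because $\Pbb^k\setminus f^{-1}(B_f)$ is connected. A transitive group
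generated by transpositions is the full symmetric group, so it is transitive
on ordered pairs of distinct points. These pairs form the fiber of the
unramified covering $X\to\Pbb^k\setminus B_f$.

(3) A meridian near $f^2(x)$ exchanges the two preimages $a,b$ close to $x$
and fixes the others. Since $f$ is injective near $f(x)$, we have
$f(a)=f(b)$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $g$ be an endomorphism of $\Pbb^k$. Either $g$ is injective on the
general fiber of $f^2$, or $g=g'f$ for some endomorphism $g'$.
\end{prop}

\begin{proof}
The function $y\mapsto\#g(f^{-2}(y))$ is constructible, hence constant on a
dense Zariski open set $V\subset\Pbb^k\setminus B_{f^2}$. Assume that its
value is less than $N^2$. For two points in one fiber of $f^2$ over $V$,
write $x\sim x'$ if $g(x)=g(x')$. When the base point moves slightly,
inequivalent points remain inequivalent. The number of classes is constant,
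so equivalent points remain equivalent. Thus $\sim$ is preserved by path
lifting over $V$. As $f^{-2}(V)$ is connected, all classes have the same
cardinality, which is at least two.

A small meridian of $f^2(R_f)$ at a general point lies in $V$. Let $(a\ b)$
be the transposition it induces, and choose $c\ne a$ with $c\sim a$. If
$c\ne b$, applying $(a\ b)$ gives $c\sim b$. In either case, $a\sim b$.

By Lemma~\ref{lem:fold}(3), we have $(a,b)\in X$. Path lifting shows that
$g(x)=g(x')$ for all $(x,x')\in X$ close to $(a,b)$. By
Lemma~\ref{lem:fold}(2), this identity holds on all of $X$. So $g$ is
constant on the general fiber of $f$. The image of
$(f,g):\Pbb^k\to\Pbb^k\times\Pbb^k$ therefore maps finitely and birationally
onto the first factor. Since $\Pbb^k$ is normal, this image is the graph of a
morphism $g'$, and $g=g'f$.
\end{proof}

\section{Rigidity of primitive semiconjugacies}\label{sec:primitive}

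The next statement needs no genericity. In Pakovich's terminology, its
hypothesis says that the semiconjugacy $ph=up$ is \emph{primitive}.

\begin{prop}\label{prop:primitive}
Let $p,h,u$ be endomorphisms of $\Pbb^k$ such that $ph=up$ and $h$ is
injective on the general fiber of $p$. If $\deg B_p>2(k+1)$, then $h$ and $u$
have degree one.
\end{prop}

\begin{proof}
Put $e:=\deg h=\deg u$, and let $M$ be the topological degree of $p$. We
first show that
\begin{equation}\label{eq:inclusion}
 u^{-1}(B_p)\subset B_p\cup R_u.
\end{equation}
Let $y\notin B_p\cup R_u$. Let $s_1,\ldots,s_M$ be the inverse branches of
$p$ near $y$, and let $t$ be the inverse branch of $u$ sending $u(y)$ to $y$.
The maps $\sigma_i:=hs_it$ satisfy $p\sigma_i=ups_it=\id$, so they are
inverse branches of $p$ near $u(y)$. They are pairwise distinct as germs,
because $h$ is injective on the general fiber of $p$. An inverse branch is
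determined by its value at one point. Hence $u(y)$ has $M$ distinct preimages
under $p$, that is, $u(y)\notin B_p$. This proves \eqref{eq:inclusion}.

Let $D$ be a component of the divisor $u^*B_p$, of multiplicity $r$. By (F2),
its multiplicity in $\Rcal_u$ is $r-1$. If $r=1$, then $D\subset B_p$ by
\eqref{eq:inclusion}. If $r\geq2$, then $r\leq2(r-1)$. Therefore
\[
 u^*B_p\leq B_p+2\Rcal_u.
\]
Taking degrees, we obtain $(e-1)\deg B_p\leq2(k+1)(e-1)$. Hence $e=1$.
\end{proof}

\section{Iterated centralizers and proof of Theorems~\ref{thm:main}
and~\ref{thm:criterion}}\label{sec:proof}

Let $f\in\End_d^k$ be admissible.

\subsection{Absence of indeterminacy}
As in \cite[Section~5.2]{Zhang}, we use the total invariance of the
indeterminacy locus.

\begin{lem}\label{lem:morphism}
Every $h\in C_{\mathrm{rat}}(f^\infty)$ is a morphism.
\end{lem}

\begin{proof}
Suppose that $h$ commutes with $f^m$, and let $n$ be as in (A2). Put
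$g:=f^{mn}$ and $e:=\deg g$. Then $hg=gh$, and every point has more than
$e^{k-1}$ preimages under $g$.

Let $G$ and $H$ be lifts of $g$ and $h$ by coprime forms. The zero set
$I\subset\Pbb^k$ of $H$ has codimension at least two. The zero sets of $HG$
and $GH$ are $g^{-1}(I)$ and $I$, respectively. So each of these two tuples
is coprime. They define the same map, hence are proportional, and
$g^{-1}(I)=I$.

Assume that $I\ne\varnothing$. Put $l:=\dim I$, and let $Z$ be the union of
the $l$-dimensional components of $I$. A general linear subspace $\Lambda$ of
codimension $l$ meets $I$ in $\deg Z$ points and misses the images under $g$
of the smaller components. Thus
\[
 g^{-1}(\Lambda\cap I)=g^{-1}(\Lambda)\cap Z.
\]
The left side is a finite set with more than $e^{k-1}\deg Z$ points. The
right side is cut out on $Z$ by $l$ forms of degree $e$, so it has at most
$e^l\deg Z$ points by B\'ezout's theorem. This contradicts $l<k$.
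\end{proof}

\subsection{Counting right factors}
Recall that, for an endomorphism $g$, we denote by $\nu(g)$ the largest
$s\geq0$ such that $g=g'f^s$ for some endomorphism $g'$. It exists because
$d^s\leq\deg g$. Since $f$ is surjective, it can be cancelled on the right.
Consequently,
\begin{equation}\label{eq:right}
 \nu(gf^s)=\nu(g)+s\qquad(s\geq0).
\end{equation}

\begin{lem}\label{lem:left}
Every endomorphism $g$ satisfies $\nu(fg)\leq\nu(g)+1$.
\end{lem}

\begin{proof}
By \eqref{eq:right}, we may assume that $\nu(g)=0$. Then $g$ is injective on
the general fiber of $f^2$, by Proposition~\ref{prop:dichotomy}. If
$fg=g'f^2$, then $g$ sends this fiber, which has $N^2$ points, into a fiber
of $f$, which has at most $N$. This is impossible, so $\nu(fg)\leq1$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $h$ be a dominant rational map with $hf^m=f^mh$. Doubling $m$ if
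necessary, we assume that $m\geq2$. By Lemma~\ref{lem:morphism}, $h$ is an
endomorphism. Write $h=h_0f^s$ with $\nu(h_0)=0$. Cancelling $f^s$ on the
right gives $h_0f^m=f^mh_0$. We must show that $h_0=\id$.

Consider the sequence $\nu(f^jh_0)$, $0\leq j\leq m$. It starts at $0$ and
ends at $\nu(h_0f^m)=m$. By Lemma~\ref{lem:left}, it increases by at most one
at each step. Hence $\nu(f^jh_0)=j$ for all these $j$. In particular, there
are endomorphisms $h_1,h_2$ with $fh_0=h_1f$ and $f^2h_0=h_2f^2$. Then
$fh_1f=h_2f^2$, so that
\begin{equation}\label{eq:chain}
 fh_0=h_1f,\qquad fh_1=h_2f.
\end{equation}

By Proposition~\ref{prop:dichotomy}, $h_0$ is injective on the general fiber
of $f^2$. By Lemma~\ref{lem:fold}(1), we may apply
Proposition~\ref{prop:primitive} to $f^2h_0=h_2f^2$. Thus $h_0$ and $h_2$
have degree one, and so does $h_1$ by \eqref{eq:chain}.

Comparing critical values in the first equation of \eqref{eq:chain} gives
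$h_1(B_f)=B_f$. Comparing critical points in the second gives
$h_1(R_f)=R_f$. By (A3), $h_1=\id$, that is, $fh_0=f$. Therefore
$h_0f^m=f^mh_0=f^m$, and $h_0=\id$. We conclude that $h=f^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to the points of the open set $U_{d,k}$ of
Proposition~\ref{prop:open}.
\end{proof}

\end{document}
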